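\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{bem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Infinitely many Willmore discs]{Infinitely many solutions of the Dirichlet problem for Willmore surfaces in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth Jordan curve in $S^3$, with any prescribed conormal, bounds infinitely many branched Willmore discs. Each of them minimizes the Willmore energy for its number of branch points, and their energies tend to infinity.
\end{abstract}

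\maketitle

\section{Introduction}

The Willmore functional of a surface $f$ in the unit sphere $S^3\subset\R^4$ is
$$
 W(f):=\int (H^2+1)\,d\mu ,
$$
where $H$ is the arithmetic mean of the principal curvatures and $\mu$ is the area measure. Stereographic projection turns its critical points into those of the bending energy $\int H^2\,d\mu$ of a thin plate in $\R^3\cup\{\infty\}$. Clamping the plate along its edge leads to the Dirichlet problem. One is given a smooth Jordan curve $\Gamma\subset S^3$ and a smooth unit vector field $\nu$ along $\Gamma$ that is normal to $\Gamma$, and one looks for a surface $f:\overline\Omega\to S^3$ with
\begin{equation}\label{BVP}
 \Delta_f H+|A^\circ|^2H=0,\qquad f:\partial\Omega\to\Gamma\text{ a homeomorphism},\qquad \mathrm{co}_f=\nu\circ f .
\end{equation}
Here $A^\circ$ is the tracefree part of the second fundamental form $A$, and $\mathrm{co}_f$ is the outer conormal.

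Mandel \cite{Man1} solved the one-dimensional model of this problem, which concerns Willmore curves in $\R^2$. He found infinite sequences of solutions with unbounded energy, for all Navier data with distinct end points and for a family of Dirichlet data. He also proposed to compare solution theories of this kind with the one for surfaces. There the basic result is due to Sch\"atzle \cite{Sch}. For arbitrary smooth data and in any codimension it provides one solution in the sphere, smooth except for finitely many branch points. Further existence results are known for branched discs of prescribed area \cite{DPR}, under energy bounds \cite{NP,BS}, and for surfaces of revolution \cite{ES}. Several solutions have been found for particular rotationally symmetric data \cite{Eic,Man2}, whereas \cite{Pal,Dal} prove uniqueness for particular planar boundaries. We know of no result that gives even a second solution for general data. In this paper we show that \eqref{BVP} always has infinitely many solutions, with no symmetry, smallness or genericity assumption.

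Like Sch\"atzle we work in the sphere and admit branch points. We use the branched conformal immersions of class $W^{2,2}$ from \cite{KL}, which are recalled in section \ref{sec prelim}. To express the boundary condition we fix the collar
$$
 Z:=\{\exp_x(t\nu(x)):x\in\Gamma,\ 0\le t<t_0\},
$$
where $t_0>0$ is so small that $Z$ is an embedded annulus.

\begin{defn}
Let $\Omega$ be a Jordan domain in the Riemann sphere $\hat\C$. A map $f:\overline\Omega\to S^3$ is called a branched disc (with data $\Gamma,\nu$) if it extends to a branched conformal immersion of an open neighbourhood $U$ of $\overline\Omega$ that maps $U\setminus\Omega$ homeomorphically onto a neighbourhood of $\Gamma$ in $Z$. We write $b(f)$ for the number of its branch points in $\overline\Omega$, counted with their orders.
\end{defn}

Up to reparametrization this class contains every smooth disc with the given boundary and conormal that is immersed except for finitely many interior branch points.

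\begin{defn}
A branched disc $f$ is called a solution of \eqref{BVP} if
\begin{itemize}
\item[(i)] near every unbranched point of $\overline\Omega$ it is, after a change of parameter, an immersion that is smooth up to the boundary and satisfies \eqref{BVP},
\item[(ii)] its tangent plane is continuous at every point of $\partial\Omega$, branched or not.
\end{itemize}
\end{defn}

Besides $W$ we use the M\"obius invariant energy $E(f):=\frac12\int|A^\circ|^2\,d\mu$. We will see in section \ref{sec prelim} that branched discs exist, that the parity of $b(f)$ is determined by the data, and that
\begin{equation}\label{WE}
 W(f)=E(f)+2\pi b(f)+c_0,\qquad c_0:=2\pi+\int_\Gamma\langle\vec\kappa,\nu\rangle\,ds,
\end{equation}
where $\vec\kappa$ is the curvature vector of $\Gamma$. We call the data spherical if $\Gamma$ lies in a round two-sphere to which $\nu$ is tangent. Our main result is the following.

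\begin{thm}\label{main}
For all smooth data $\Gamma,\nu$ there is $b_0\in\N_0$ such that for every $b\in\{b_0,b_0+2,b_0+4,\ldots\}$ the Dirichlet problem \eqref{BVP} has a solution $f_b$ with $b(f_b)=b$ and the following properties.
\begin{itemize}
\item[(i)] $f_b$ minimizes $W$ among all branched discs with $b$ branch points, and it minimizes $E$ among all branched discs with at most $b$ branch points.
\item[(ii)] $W(f_b)=2\pi b+c_0+o(1)$ as $b\to\infty$.
\item[(iii)] If the data are not spherical, then $E(f_{b_0})>E(f_{b_0+2})>\ldots>0$, and there are infinitely many different sets among the images of the $f_b$.
\end{itemize}
One may take for $b_0$ the least number of branch points of a branched disc with $E<4\pi$.
\end{thm}

\begin{bem}~
\begin{itemize}
\item[(a)] A statement for all data has to allow branch points. If $b_0$ is odd, no immersed disc has the given data. If $\Gamma$ is a circle and $\nu$ makes a constant angle with its plane, then every immersed Willmore disc is a piece of a round sphere \cite{Pal}. On the other hand, if some immersed disc has $E<4\pi$, then our sequence starts with an immersed solution.
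\item[(b)] For spherical data the $f_b$ are branched covers of a round sphere. By (iii), for all other data they cannot be obtained by covering finitely many fixed surfaces.
\item[(c)] As a minimizer, $f_b$ is also stationary under variations that move a neighbourhood of an interior branch point by M\"obius transformations. So it is not held in place by point forces, in contrast to the Willmore surfaces obtained by prescribing finitely many points \cite{CL}.
\item[(d)] If $\Gamma$ has several components, the theorem applies to each of them and gives infinitely many disconnected solutions. For data in $\R^3$ the solutions may pass through $\infty$, as in \cite{Sch}.
\item[(e)] We do not exclude branch points on the boundary. We also leave open whether non-spherical data always have infinitely many unbranched solutions, and what happens in higher codimension.
\end{itemize}
\end{bem}

The existence of $b_0$ and part (ii) rest on the following flexibility result.

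\begin{thm}\label{flex}
For all smooth data $\Gamma,\nu$ the infimum of $E$ over all branched discs is zero.
\end{thm}

Both theorems come from one construction. Near a non-umbilic point we attach one of the two curvature spheres to the surface, crosswise along a short slit in the corresponding principal direction. This creates two branch points and, for a suitable shape of the junction, strictly lowers $E$.

Gaining energy by gluing in a sphere is the idea behind the large harmonic maps of Brezis and Coron \cite{BC} and Jost \cite{Jos}. It also underlies the results on harmonic maps of prescribed degree in \cite{Soy,Qin,Kuw}, which were our model. For the Willmore functional, strict gluing inequalities based on the biharmonic equation are due to Bauer and Kuwert \cite{BK}. Their gain is bilinear in the tracefree second fundamental forms of the two summands, so it vanishes when one summand is a round sphere. The slit construction appears to be new.

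The paper is arranged as follows. Section \ref{sec prelim} collects the facts we need on branched conformal immersions and states a compactness result and a regularity result. Section \ref{sec Dir} contains the slit construction and the proofs of both theorems. The two auxiliary results are proved in Appendices A and B by adapting known methods.

\section{Preliminaries}\label{sec prelim}

We write $B$ for the open unit disc. A map of class $W^{2,2}_{loc}$ from a Riemann surface to $\R^n$ is a conformal immersion if in holomorphic coordinates the induced metric is $e^{2u}|dz|^2$ with $u$ locally bounded. A continuous map is a branched conformal immersion if it is a conformal immersion off a discrete set and if the area and $\int|A|^2d\mu$ are locally finite, also near that set. Maps into $S^3$ are regarded as maps into $\R^4$. We use the following facts, in which $A$ is the Euclidean second fundamental form and $K$ is the Gauss curvature.

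\begin{itemize}
\item[(F1)] (\cite[Theorem 3.1 and its proof]{KL}) In a coordinate centred at any point, a branched conformal immersion satisfies $u=m\log|z|+\omega$ with $m\in\N_0$ and $\omega\in C^0\cap W^{1,2}$, as well as $-\Delta u=Ke^{2u}-2\pi m\delta_0$. Moreover $|f(z)-f(0)|/|z|^{m+1}$ has a positive limit as $z\to0$, so the fibres of $f$ are discrete. If $m\ge1$ the point is a branch point of order $m$. If $m=0$, then $f$ is a conformal immersion there.
\item[(F2)] (\cite{MS}, \cite[Corollary 2.4]{KL}) If a conformal immersion of $B$ has $\int|A|^2d\mu\le2\pi$, then $-\Delta v=Ke^{2u}$ has a solution with $\|\nabla v\|_{L^2(B)}\le C\int|A|^2d\mu$.
\item[(F3)] (\cite{Hel}, \cite[Theorem 5.1]{KL}) Let $f_n$ be uniformly bounded conformal immersions of $B$ with bounded areas and $\int|A_n|^2d\mu_n\le2\pi$. Then along a subsequence either $u_n\to-\infty$ locally uniformly, or $u_n$ is locally uniformly bounded and $f_n$ converges weakly in $W^{2,2}_{loc}$ to a conformal immersion.
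\item[(F4)] (\cite{Riv}, see also \cite[Section 1.2]{DPR}) A map of class $W^{2,2}\cap W^{1,\infty}$ whose induced metric is uniformly positive definite becomes locally a conformal immersion after a bi-Lipschitz change of parameter.
\end{itemize}

The oriented charts from (F4) have holomorphic transition maps. We may therefore cut a disc out of a branched conformal immersion of $\hat\C$ and paste in another one, provided the result is locally either as in (F4) or a branched conformal immersion. By the uniformization theorem it is then again a branched conformal immersion of $\hat\C$. We will do this without further comment.

Branched discs exist by the following argument, which is also used in \cite{DPR}. Project stereographically to $\R^3$ and consider the annulus $1\le|z|\le2$. Near the outer circle prescribe a parametrization of the strip $\{\exp_x(t\nu(x)):t\le0\}$, and near the inner circle prescribe $z\mapsto(z^{m+1},0)$. The differentials give two loops in the space of $2$-frames in $\R^3$. This space has fundamental group $\Z_2$, and $m=0,1$ yield the two classes. So for one of these values Hirsch's theorem \cite{Hir} extends the data to a smooth immersion of the annulus. Filling in $(z^{m+1},0)$ gives a branched disc that is smoothly immersed except for at most one interior point.

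Applying this to $-\nu$ we obtain a disc that coincides with $Z$ near its boundary. We fix a conformal parametrization $c:\overline B\to S^3$ of it and call it the cap. Following \cite{Sch} we close up our surfaces with this fixed piece. Gluing the cap to a branched disc $f$ gives a branched conformal immersion $F:\hat\C\to S^3$ and a homeomorphism $\varphi:\overline B\to\hat\C\setminus\Omega$ such that
\begin{equation}\label{compl}
 \varphi\text{ is holomorphic in }B,\qquad F\circ\varphi=c .
\end{equation}
Conversely, every such pair $(F,\varphi)$ defines a branched disc $F|_{\overline\Omega}$. We call $F$ the completion of $f$. The set $\partial\Omega\subset F^{-1}(\Gamma)$ is a null set by the area formula. Hence each of $E(F),W(F),b(F)$ is the sum of the corresponding quantities for $f$ and $c$.

The Gauss equation $K=1+H^2-\frac12|A^\circ|^2$ and (F1) give
\begin{equation}\label{GB}
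 W(F)-E(F)=\int K\,d\mu=4\pi+2\pi b(F).
\end{equation}
Subtracting the Gauss--Bonnet formula for the cap yields \eqref{WE}. Now project $F$ to $\R^3$ from a point outside its image. The second equality in \eqref{GB} still holds, and $\int K\,d\mu$ is $4\pi$ times the degree of the Gauss map. The Gauss map lies in $W^{1,2}(\hat\C,S^2)$, so its degree is an integer \cite{SU}. Thus $b(F)$ is even, and
\begin{equation}\label{parity}
 b(f)\equiv b(c)\pmod 2\qquad\text{for every branched disc }f.
\end{equation}

The next two results are proved in the appendices.

\begin{prop}\label{compact}
Let $f_n$ be branched discs such that $E(f_n)$ and $b(f_n)$ are bounded. Then there is a branched disc $f$ with $E(f)\le\limsup E(f_n)$ and $W(f)\le\limsup W(f_n)$.
\end{prop}

\begin{prop}\label{regular}
A branched disc that minimizes $E$ among all branched discs with the same number of branch points is a solution of \eqref{BVP}.
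\end{prop}

\section{The Dirichlet problem}\label{sec Dir}

\subsection{Attaching a sphere along a slit}

\begin{prop}\label{slit}
There is a universal constant $\theta\in(0,1)$ with the following property. Let a branched disc $f$ be a smooth immersion near a non-umbilic point $p\in\Omega$, and let $\Omega_r$ be the geodesic disc of radius $r$ about $p$. Then for all sufficiently small $r$ one can replace $f|_{\Omega_r}$ by a disc $\tilde f$ which agrees with $f$ near $\partial\Omega_r$, is smoothly immersed except for two branch points of order one, and satisfies
$$
 E(\tilde f)\le\theta\,E(f|_{\Omega_r}).
$$
\end{prop}

\begin{proof}
{\it 1st step: The linear model.} The map
$$
 \zeta\mapsto w=x+iy=\tfrac12(\zeta+\zeta^{-1})
$$
is a double cover of $\hat\C$, branched at $\zeta=\pm1$. Over $\C\setminus[-1,1]$ it has two sheets. The inner sheet is $\zeta=\tau(w)$, where $\tau$ maps $\C\setminus[-1,1]$ conformally onto $B\setminus\{0\}$. The outer sheet is $\zeta=1/\tau(w)=2w-\tau(w)$. In this proof $\nabla$, $\Delta$ and all integrals refer to the variable $w$, and derivatives of functions on a single sheet are taken off the slit $[-1,1]$.

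Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $R\ge2$ set
$$
 k:=\tfrac12\,y\Ima\tau,\qquad k_R:=\chi(|w|/R)\,k,\qquad
 V:=\begin{cases}y^2-k_R&\text{on the outer sheet},\\ k_R&\text{on the inner sheet}.\end{cases}
$$
For $|w|<R$ both formulas read $V=\frac12y\Ima\zeta$, so $V$ is a smooth function of $\zeta$. Since $w\mp1=(\zeta\mp1)^2/(2\zeta)$, it vanishes to third order at $\zeta=\pm1$. Near these points we therefore have
\begin{equation}\label{Vsing}
 |\nabla V|\le C|w\mp1|^{1/2},\qquad|\nabla^2V|\le C|w\mp1|^{-1/2}.
\end{equation}
In particular $\nabla V$ is bounded on bounded sets and $\nabla^2V$ is locally square integrable.

We claim that for large $R$
\begin{equation}\label{gain}
\begin{aligned}
 \delta_R&:=\int_\C\Big((\Delta(y^2-k_R))^2+(\Delta k_R)^2-4\Big)\\
 &\phantom{:}=2\int_\C(\Delta k_R)^2-4\int_\C\Delta k_R<0 .
\end{aligned}
\end{equation}
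On the two sides of the slit we have $\tau(x\pm i0)=x\mp i\sqrt{1-x^2}$, and hence $\partial_yk(x\pm i0)=\mp\frac12\sqrt{1-x^2}$. The divergence theorem gives
$$
 \int_\C\Delta k_R=\int_{-1}^1\sqrt{1-x^2}\,dx=\frac\pi2 .
$$
Next, $\Delta k=\Rea\tau'$, and $|\nabla^jk|\le C|w|^{-j}$ for $|w|\ge2$ and $j=0,1,2$. Therefore
$$
 \lim_{R\to\infty}\int_\C(\Delta k_R)^2=\int_\C(\Rea\tau')^2<\int_\C|\tau'|^2=\text{area}(B)=\pi .
$$
The inequality is strict because $\tau'$ is not real-valued. This proves \eqref{gain}, and we fix such an $R$.

Let $X$ be the closed topological disc consisting of all $\zeta$ with $|\zeta|\le1$ or $|w|\le3R$. We have $\det\nabla^2V\,dx\wedge dy=d(V_x\,dV_y)$. The form $V_x\,dV_y$ vanishes for $|w|\ge2R$, and by \eqref{Vsing} its integrals over small circles around the branch points tend to zero. Hence $\int_X\det\nabla^2V=0$, and
\begin{equation}\label{lin}
 \int_X\Big(\tfrac14(\Delta V)^2-\det\nabla^2V\Big)=9\pi R^2+\tfrac14\delta_R .
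\end{equation}
The corresponding integral for the function $y^2$ on $\{|w|\le3R\}$ equals $9\pi R^2$.

\medskip
{\it 2nd step: The new surface.} Identify $S^3$ conformally with $\R^3\cup\{\infty\}$ in such a way that $f(p)=0$ and the tangent plane at $p$ is horizontal. The M\"obius transformation
$$
 \xi\mapsto\frac{\xi+t|\xi|^2e_3}{1+2t\xi_3+t^2|\xi|^2}
$$
adds $2t$ to both principal curvatures at the origin. Since $p$ is not umbilic, we can make exactly one of them zero. After an orthogonal map and a dilation, $f$ is then near $p$ the graph of a smooth function $h(w)=y^2+O(|w|^3)$.

Set $h_\eps(w):=\eps^{-2}h(\eps w)$, so that $h_\eps\to y^2$ in $C^2$ on $\{|w|\le3R\}$ as $\eps\to0$. After a dilation by $1/\eps$, the part of the surface over $\{|w|\le3R\eps\}$ is the graph of $\eps h_\eps$ over $\{|w|\le3R\}$. Choose a smooth function $\eta$ with $\eta=0$ for $|w|\le2R$ and $\eta=1$ for $|w|\ge5R/2$. Put $V_\eps:=V+\eta\,(h_\eps-y^2)$ on the outer sheet and $V_\eps:=V$ on the inner sheet. We replace the graph of $\eps h_\eps$ by
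\begin{equation}\label{new}
 X\to\R^3\cup\{\infty\},\qquad\zeta\mapsto(w,\eps V_\eps).
\end{equation}

This disc agrees with the old one near its boundary. Near $\zeta=0$ it parametrizes a neighbourhood of $\infty$ in the horizontal plane, so it is a smooth immersion into $S^3$ there. It is clearly a smooth immersion at all other points $\zeta\neq\pm1$. Near $\zeta=\pm1$ its metric is
$$
 |w'(\zeta)|^2\Big(|d\zeta|^2+\eps^2\frac{dV^2}{|w'(\zeta)|^2}\Big).
$$
The metric in brackets is Lipschitz continuous because $V$ vanishes to third order. It therefore has isothermal coordinates of class $C^1$ that are smooth away from the centre. In these coordinates \eqref{new} is conformal with $e^u$ comparable to $|z|$, and $\int|A|^2d\mu$ is finite by \eqref{Vsing}. So $\zeta=\pm1$ are branch points of order one.

\medskip
{\it 3rd step: Comparing the energies.} For the graph of $\eps\phi$ with $|\nabla\phi|\le C$ we have
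$$
 \tfrac12|A^\circ|^2d\mu=(H^2-K)\,d\mu=\eps^2\Big(\tfrac14(\Delta\phi)^2-\det\nabla^2\phi+O(\eps^2|\nabla^2\phi|^2)\Big)\,dx\,dy .
$$
By \eqref{lin} and the M\"obius invariance of $E$, the quotient of the energies of the new and the old piece tends to $1-\sigma$ as $\eps\to0$, where
$$
 \sigma:=-\frac{\delta_R}{36\pi R^2}\in(0,1].
$$
So for small $\eps$ we gain at least $\sigma/2$ times the energy of the old piece. That piece is asymptotically a geodesic disc about $p$, and $|A^\circ|^2$ is continuous and positive at $p$. For every small $r$ we can thus choose $\eps$ such that the old piece lies in $\Omega_r$ and carries at least half of $E(f|_{\Omega_r})$. The claim follows with $\theta=1-\sigma/4$.
\end{proof}

\subsection{Proof of Theorem \ref{flex}}

Let $f$ be a branched disc that is a smooth immersion on $\Omega$ minus a finite set, for instance the one from section \ref{sec prelim}. Assume $E(f)>0$. The measure $|A^\circ|^2d\mu$ is concentrated on the open set of unbranched non-umbilic points. Proposition \ref{slit} applies to all small geodesic discs about each of these points. By Vitali's covering theorem there are finitely many disjoint such discs that together carry at least half of $E(f)$. Modifying all of them gives a branched disc $f'$ with
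$$
 E(f')\le\frac{1+\theta}2\,E(f).
$$
Again $f'$ is a smooth immersion off a finite set, so the procedure can be iterated. \qed

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{flex} there are branched discs with $E<4\pi$. Let $b_0$ be the least number of branch points among them. For $b\in b_0+2\N_0$ set
$$
 e_b:=\inf\{E(f): f\text{ is a branched disc with }b(f)\le b\}<4\pi .
$$

\subsubsection{Proof of Theorem \ref{main} (i) -- Existence of minimizers}

We first show that $e_b$ is attained. Let $(f_n)$ be a minimizing sequence. By Proposition \ref{compact} and \eqref{WE} there is a branched disc $f$ with
$$
 E(f)\le e_b,\qquad W(f)\le e_b+2\pi b+c_0 .
$$
A priori $f$ could have more than $b$ branch points. However, \eqref{WE} gives
$$
 2\pi b(f)=W(f)-E(f)-c_0\le e_b+2\pi b<2\pi(b+2),
$$
so $b(f)\le b$ by \eqref{parity}. Hence $f$ attains $e_b$. By Proposition \ref{regular} every such minimizer solves \eqref{BVP}. It remains to find one with exactly $b$ branch points.

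Suppose that the data are not spherical. The unbranched part of a minimizer is connected and smooth up to the boundary. If it were totally umbilic, it would lie in a round sphere and the data would be spherical. So the minimizer has a non-umbilic interior point, and Proposition \ref{slit} yields
\begin{equation}\label{strict}
 e_b>e_{b+2}>0\qquad\text{for all }b\in b_0+2\N_0 .
\end{equation}
For $b>b_0$, a minimizer $f_b$ therefore cannot have $b-2$ or fewer branch points. For $b=b_0$ this is excluded by the definition of $b_0$. By \eqref{parity} we conclude $b(f_b)=b$.

Suppose now that the data are spherical. One of the two discs bounded by $\Gamma$ in the round sphere has outer conormal $\nu$, so $b_0=0$ and $e_b=0$ for all $b$. Identify this sphere with the horizontal plane in $\R^3\cup\{\infty\}$. The replacement \eqref{new} with $V_\eps\equiv0$ adds two branch points and keeps $E=0$. Repeating it we obtain a minimizer $f_b$ with $b(f_b)=b$ for every even $b$.

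In both cases \eqref{WE} shows that $f_b$ minimizes $W$ among the branched discs with $b$ branch points.

\subsubsection{Proof of Theorem \ref{main} (ii) -- Asymptotics of the energy}

The sequence $e_b$ is nonincreasing, and it tends to zero by Theorem \ref{flex}. So \eqref{WE} gives $W(f_b)-2\pi b-c_0=e_b\to0$.

\subsubsection{Proof of Theorem \ref{main} (iii) -- Geometrically distinct solutions}

The inequalities are \eqref{strict}. Up to a set of area zero, the image $M_b$ of $f_b$ is a countable union of smoothly embedded surfaces. Two smooth surfaces have the same second fundamental form at almost every point of their intersection. Hence
$$
 J(M_b):=\tfrac12\int_{M_b}|A^\circ|^2\,d\mathcal H^2
$$
depends only on the set $M_b$. The area formula gives $0<J(M_b)\le e_b$. Since $e_b\to0$, there are infinitely many different sets $M_b$. \qed

\section*{Appendix A -- Proof of Proposition \ref{compact}}

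Let $(F_n,\varphi_n)$ be the completions of the $f_n$, see \eqref{compl}. After a M\"obius transformation of $\hat\C$ we may assume $\infty\notin\varphi_n(B)$, $\varphi_n(0)=0$ and $\varphi_n'(0)=1$. By Koebe's theorem a subsequence of $\varphi_n$ converges locally uniformly in $B$ to an injective holomorphic map $\varphi$.

\medskip
{\it 1st step: Convergence of $F_n$.} By \eqref{GB} the energies $W(F_n)$ are bounded, and hence so are the areas. The second fundamental forms $A_n$ in $\R^4$ satisfy $\int|A_n|^2d\mu_n=2W(F_n)+2E(F_n)$. Along a subsequence the branch points of $F_n$ converge, and the measures $|A_n|^2\mu_n$ converge weakly. Let $S$ be the finite set formed by the limits of the branch points and by the atoms of the limit measure with mass at least $\pi$.

Cover $\hat\C\setminus S$ by countably many discs on which (F3) applies for large $n$, and pass to a diagonal sequence. Since $\hat\C\setminus S$ is connected, the same alternative holds on all of these discs. The alternative $u_n\to-\infty$ is impossible, because $F_n\circ\varphi_n=c$ is a fixed nonconstant map. So $F_n$ converges weakly in $W^{2,2}_{loc}(\hat\C\setminus S)$ to a conformal immersion $F$ with values in $S^3$, and the $u_n$ are locally uniformly bounded.

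The integrands of $E$ and $W$ are squared norms of expressions that are affine in $\nabla^2F_n$. Their coefficients depend on $F_n$ and $\nabla F_n$, and along a subsequence they converge almost everywhere and locally boundedly. Weak lower semicontinuity gives
$$
 E(F)\le\limsup E(F_n),\qquad W(F)\le\limsup W(F_n).
$$
In particular $F$ has finite area and finite $\int|A|^2d\mu$. By (F1) it extends to a branched conformal immersion of $\hat\C$, and $F\circ\varphi=c$ holds in $B$.

\medskip
{\it 2nd step: The boundary condition.} Let $\zeta\in\partial B$. The set of limit points of $\varphi(z)$ as $z\to\zeta$ is connected. It is contained in $F^{-1}(c(\zeta))$, which is finite by (F1), so it is a single point. Hence $\varphi$ extends continuously to $\overline B$, and $F\circ\varphi=c$ on $\overline B$.

The map $c$ is injective on $\partial B$, and therefore so is $\varphi$. Moreover $\varphi(\partial B)=\partial\varphi(B)$ is disjoint from $\varphi(B)$. Thus $\varphi$ is an embedding of $\overline B$, and $\Omega:=\hat\C\setminus\varphi(\overline B)$ is a Jordan domain. So $(F,\varphi)$ is the completion of a branched disc $f$. Subtracting $E(c)$ and $W(c)$ from the above inequalities finishes the proof. \qed

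\section*{Appendix B -- Proof of Proposition \ref{regular}}

We use the comparison method of Simon \cite{Sim}, which was applied at the boundary in \cite{Sch,DPR}. Let $F$ be the completion of the minimizer, projected to $\R^3$ from a point outside its image, and let $P:=\hat\C\setminus\Omega$ be the domain of the cap. From now on $A$ is the second fundamental form in $\R^3$. We have $\int|A|^2d\mu=4E(F)+2\int K\,d\mu$. By \eqref{GB}, $F$ therefore minimizes $\int|A|^2d\mu$ among all completions with the same number of branch points. We write $\Pi:=\{x_3=0,\,x_2\le0\}$ and recall
\begin{equation}\label{hess}
 |\nabla^2F|^2=4e^{2u}|\nabla u|^2+e^{4u}|A|^2 .
\end{equation}

\medskip
{\it 1st step: A decay estimate.} Assume that, after a dilation of $\R^3$ and a holomorphic change of parameter, $F$ is unbranched in $B$ and $\partial\Omega\not\subset\overline B$. Let $\Psi$ be a diffeomorphism of $\R^3$ such that $G:=\Psi\circ F$ maps $P\cap B$ injectively into $\Pi$ and maps $\partial\Omega\cap B$ into the $x_1$-axis. Assume further
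\begin{equation}\label{small}
 \Lambda^{-1}\le e^u\le\Lambda,\quad\int_B|\nabla^2F|^2\le\eps^2,\quad|\nabla\Psi|+|\nabla\Psi^{-1}|\le\Lambda,\quad|\nabla^2\Psi|\le\eps .
\end{equation}
We claim that, if $\eps$ is small in terms of $\Lambda$, then
\begin{equation}\label{morrey}
 M(z,r):=\int_{B_r(z)}|\nabla^2F|^2\le Cr^{2\alpha}\qquad(|z|\le\tfrac12,\ r\le\tfrac18).
\end{equation}
Here $\alpha\in(0,\frac12)$ and all constants depend only on $\Lambda$. It suffices to prove
\begin{equation}\label{hole}
 M(z,\rho/2)\le C\big(M(z,\rho)-M(z,\rho/2)\big)+C\rho^2
\end{equation}
whenever $B_\rho(z)\subset B$ and either $z\in\partial\Omega$ or $B_\rho(z)\cap\partial\Omega=\emptyset$. Indeed, hole filling and iteration then give $M(z,r)\le C(r/\rho)^{2\alpha}(M(z,\rho)+\rho^2)$ for $r\le\rho$. This proves \eqref{morrey} if $z\in\partial\Omega$ or if $\operatorname{dist}(z,\partial\Omega)\ge\frac18$. For the remaining $z$ one uses a disc about the nearest point of $\partial\Omega$ when $r\ge\operatorname{dist}(z,\partial\Omega)$, and one takes $\rho=\operatorname{dist}(z,\partial\Omega)$ when $r$ is smaller.

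To prove \eqref{hole}, choose $r\in(\rho/2,\rho)$ such that $\nabla F$ restricts to a $W^{1,2}$ function on $\partial B_r(z)$ and
$$
 \delta^2:=r\int_{\partial B_r(z)}|\nabla^2F|^2+\eps^2r^2\le2\big(M(z,\rho)-M(z,\rho/2)\big)+\eps^2\rho^2\le3\eps^2 .
$$
We translate the parameter and dilate domain and target by $1/r$, so that $B_r(z)$ becomes the unit disc, which we call $B'$. Then \eqref{small} persists, $|\nabla^2\Psi|\le\delta$, and $\int_{\partial B'}|\nabla^2G|^2\le C\delta^2$. In the 2nd step we will show
\begin{equation}\label{Aest}
 \int_{B'}|A|^2d\mu\le C\delta^2 .
\end{equation}
Let $u_0$ be the harmonic function in $B'$ with the boundary values of $u$. Fourier series give $\int_{B'}|\nabla u_0|^2\le\int_{\partial B'}|\nabla u|^2\le C\delta^2$. With $v$ from (F2), the function $u-u_0\in W_0^{1,2}(B')$ satisfies $\Delta(u-u_0)=\Delta v$. Hence
$$
 \|\nabla(u-u_0)\|_{L^2(B')}\le\|\nabla v\|_{L^2(B')}\le C\delta^2 .
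$$
Together with \eqref{hess} and \eqref{Aest} this gives $\int_{B'}|\nabla^2F|^2\le C\delta^2$, and \eqref{hole} follows.

\medskip
{\it 2nd step: Proving \eqref{Aest}.} If $B'\subset P$, then $F(B')$ lies in $\Psi^{-1}(\Pi)$ and $|A|\le C\delta$. In the other cases we construct a competitor. Let $\ell$ be the affine map tangent to $G$ at a point $\zeta_0\in\partial B'$. On $\partial B'$ the map $G-\ell$ is bounded in $W^{2,2}$ by $C\delta$, and its normal derivative is bounded in $W^{1,2}$ by $C\delta$. The inverse trace theorem and the embedding $H^{5/2}\subset W^{2,2}\cap C^{1,1/2}$ provide a map $\hat G$ on $\overline{B'}$ with
$$
 \hat G=G,\ \ \nabla\hat G=\nabla G\ \text{ on }\partial B',\qquad\|\hat G-\ell\|_{W^{2,2}}+\|\hat G-\ell\|_{C^{1,1/2}}\le C\delta .
$$
For small $\eps$ it is an immersion. If $B'\subset\Omega$, we replace $F$ in $B'$ by $\Psi^{-1}\circ\hat G$, and minimality gives \eqref{Aest}.

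Now let the centre $0$ lie on $\partial\Omega$. In this case the competitor has to contain the cap. The Jordan curve $\partial\Omega$ leaves $\overline{B'}$, so it meets $\partial B'$ in at least two points. The interior of $P$ is connected, so it meets $\partial B'$ as well, and we choose $\zeta_0$ in it. Then $\ell_3=0$. Writing $\hat G=(T,g)$ with $T=(T_1,T_2)$, we see that $T$ is a $C^1$ embedding of $\overline{B'}$ into the plane and that $\|g\|_{W^{2,2}}+\|g\|_{C^{1,1/2}}\le C\delta$.

The Poincar\'e and Sobolev inequalities give $|G-\ell|\le C\eps$ on $B'$. Since $G_2(0)=0$, we get $|\ell_2(0)|\le C\eps$. On $\partial B'$ the function $G_2=T_2$ is therefore $C^1$-close to a linear function whose gradient is bounded below. So it has exactly two zeros $\zeta^\pm$ there, and they are nearly antipodal. On the open arc $I^+$ where $G_2>0$ we have, for some $c_1=c_1(\Lambda)>0$,
$$
 T_2\ge c_1d,\qquad d(\zeta):=|\zeta-\zeta^+||\zeta-\zeta^-| .
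$$
It follows that $\partial\Omega\cap\partial B'=\{\zeta^\pm\}$ and $I^+\subset\Omega$, and that the other open arc $I^-$ lies in the interior of $P$. In particular $g$ and $\nabla g$ vanish on $\overline{I^-}$, whence
$$
 |g|\le C\delta d^{3/2},\qquad|\nabla g|\le C\delta d^{1/2}\qquad\text{in }B'.
$$

Choose a smooth function $\chi_1$ that equals $0$ on $(-\infty,0]$ and $1$ on $[c_1/2,\infty)$, and set
$$
 \psi:=\chi_1(T_2/d),\qquad\tilde G:=(T,\psi g).
$$
Since $|T_2|\le Cd$, we have $|\nabla\psi|\le C/d$ and $|\nabla^2\psi|\le C/d^2+C|\nabla^2T|/d$. Therefore
$$
 |\nabla(\psi g)|\le C\delta,\qquad|\nabla^2(\psi g)|\le C\big(|\nabla^2g|+\delta d^{-1/2}+\delta|\nabla^2T|\big).
$$
As $d^{-1/2}\in L^2(B')$, we obtain $\int_{B'}|\nabla^2\tilde G|^2\le C\delta^2$. The map $\tilde G$ is an immersion because $T$ is. It agrees with $G$ to first order on $\partial B'$, because $\psi=1$ near $I^+$ and $\psi=0$ near $I^-$.

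It remains to check that the cap is preserved. The set $P\cap\overline{B'}$ is the closed Jordan region bounded by $I^-$ and by the arc of $\partial\Omega$ through $0$. So $G$ maps it homeomorphically onto the closed region in $\Pi$ that is bounded by $G(I^-)$ and the segment from $G(\zeta^-)$ to $G(\zeta^+)$. The map $\tilde G$ equals $(T,0)$ on $\{T_2\le0\}$. It maps this set homeomorphically onto the same region and agrees with $G$ on $\overline{I^-}$. Replacing $F$ in $B'$ by $\Psi^{-1}\circ\tilde G$ thus gives the completion of a branched disc with the same number of branch points. Minimality yields \eqref{Aest}.

\medskip
{\it 3rd step: Continuity of the tangent plane.} Let $z_0\in\overline\Omega$, and use a local coordinate in which $z_0=0$. If $z_0\in\Omega$, let $\Psi$ be a rigid motion and consider only neighbourhoods that do not meet $P$. If $z_0\in\partial\Omega$, choose a diffeomorphism $\Psi$ of $\R^3$ that is affine outside a compact set and maps a neighbourhood of $F(z_0)$ in the projected collar onto a neighbourhood of $0$ in $\Pi$. When we dilate the target, we conjugate $\Psi$ by the same dilation.

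If $z_0$ is unbranched, then $\xi\mapsto\lambda^{-1}F(\lambda\xi)$ satisfies \eqref{small} for small $\lambda$. By \eqref{morrey} and Morrey's lemma, $F$ is a $C^{1,\alpha}$ immersion near $z_0$.

Let $z_0\in\partial\Omega$ be a branch point of order $m$. For $|z|=\lambda$ and $s\in(0,\frac12)$ consider
$$
 \xi\mapsto s^{-1}\lambda^{-m-1}F(z+s\lambda\xi)\qquad(\xi\in B).
$$
By (F1) the conformal factors of these maps are uniformly bounded above and below. By \eqref{hess} their Hessians have squared $L^2$ norm at most $Cs^2+o(1)$ as $\lambda\to0$. So for a fixed small $s$ and all small $\lambda$ they satisfy \eqref{small}. Let $N$ be the Gauss map of $F$. By \eqref{morrey} the maps $N(\lambda\,\cdot)$ are bounded in $C^\alpha$ on a fixed neighbourhood of the unit circle, and their Dirichlet integrals there tend to zero. Hence the oscillation of $N$ on $\partial B_\lambda(0)$ tends to zero. Each of these circles meets the interior of $P$, where $N$ is the normal of the collar. Thus $N$ is continuous at $z_0$.

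\medskip
{\it 4th step: Smoothness.} Let $z_0\in\overline\Omega$ be unbranched, and arrange that the tangent plane of $G$ at $z_0$ is horizontal. This is automatic if $z_0\in\partial\Omega$. Near $z_0$ the surface $G$ is the graph of a function $v\in C^{1,\alpha}\cap W^{2,2}$ with
\begin{equation}\label{vmor}
 \int_{B_r(x)}|\nabla^2v|^2\le Cr^{2\alpha}.
\end{equation}
If $z_0\in\partial\Omega$, then $v=0$ for $x_2\le0$ and $\Omega$ corresponds to $x_2>0$. This gives the boundary conditions in \eqref{BVP}.

In terms of $v$, the integrand of $\int|A|^2d\mu$ is a quadratic polynomial in $\nabla^2v$ whose coefficients are smooth functions of $(x,v,\nabla v)$. Its leading part $a^{ijkl}\partial_{ij}v\,\partial_{kl}v$ is positive definite. By minimality $v$ is a weak solution of
$$
 \partial_{ij}\big(a^{ijkl}\partial_{kl}v\big)=\partial_{ij}R^{ij}+\partial_jR^j+R^0
$$
in a disc, or in a half-disc with $v=\nabla v=0$ on the flat boundary. Here $R^{ij}$ is a smooth function of $(x,v,\nabla v)$, and $R^j,R^0$ are polynomials of degree at most two in $\nabla^2v$ with coefficients of the same kind. Extend $R^j,R^0$ to compactly supported functions and let $\Phi$ be the fundamental solution of $\Delta$. Then the right hand side is $\partial_{ij}S^{ij}$, where
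$$
 S^{ij}:=R^{ij}+\partial_i\Phi*R^j+\delta_{ij}\,\Phi*R^0 .
$$

We use the linear theory for such Dirichlet problems \cite{ADN,DK}, which holds locally up to the flat boundary. If the coefficients are continuous and $S\in L^p$ with $2\le p<\infty$, then $v\in W^{2,p}$. If the coefficients and $S$ are of class $C^{n,\beta}$, then $v\in C^{n+2,\beta}$.

Let $q$ be the function $1+|\nabla^2v|^2$, extended by zero, and let $q^*$ be its maximal function. We split the convolution at a radius $\rho$ and use \eqref{vmor} on dyadic annuli, as in \cite{Hed}. This gives
$$
 |S|\le C+C\,|x|^{-1}*q\le C\big(1+\rho\,q^*+\rho^{2\alpha-1}\big)\qquad\text{for all }\rho>0 .
$$
Optimizing in $\rho$ yields $|S|\le C+C(q^*)^{(1-2\alpha)/(2-2\alpha)}$. Since $q^*$ lies in weak $L^1$, we obtain $S\in L^p$ and hence $\nabla^2v\in L^p$ for some $p>2$.

If $\nabla^2v\in L^p$ with $2<p<4$, then $S\in L^{2p/(4-p)}$, so the number $\frac12-\frac1p$ is doubled. After finitely many steps $\nabla^2v\in L^p$ for all $p<\infty$. Then $S$ is H\"older continuous, and $v\in C^{2,\beta}$ for some $\beta>0$. Finally, if $v\in C^{n+2,\beta}$, then the coefficients and $S$ are of class $C^{n+1,\beta}$ (use $C^{n,\beta}$ extensions of $R^j,R^0$), so $v\in C^{n+3,\beta}$. Hence $v$ is smooth up to the boundary.

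The surface is stationary for $E$ under interior variations. By \eqref{WE} it is stationary for $W$, so it satisfies the differential equation in \eqref{BVP}. \qed

\end{document}
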